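\documentclass[12pt]{amsart}

\calclayout

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{mathtools,enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Potentials for braid semigroups from commutativity relations.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abrikosov attached to an element of a simply laced braid semigroup a finite-dimensional family of collections of mutation-equivalent quivers with potentials. We give a short proof of his theorem, including the description of the parameter space, over any field and under weaker restrictions on the words.

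We present the potential as the reduced part of a sum of commutativity relations, each multiplied by an arrow of its own. In this form a braid move is a local identity, which depends neither on the surrounding letters nor on the parameters. The parameters are recovered from the right-equivalence class by means of a determinant.
\end{abstract}

\maketitle

\section{Introduction.}

A simply laced generalized Cartan matrix is the same thing as a finite graph $\Gamma$ without loops or multiple edges. The (doubled) braid semigroup $\BB_\Gamma$ has two generators $s_\al,s_{\bar\al}$ for each vertex $\al$ of $\Gamma$, and the relations
\begin{equation}\label{rels}
\begin{aligned}
s_\al s_\be&=s_\be s_\al, & s_{\bar\al}s_{\bar\be}&=s_{\bar\be}s_{\bar\al} &&\text{for non-adjacent }\al,\be;\\
s_\al s_\be s_\al&=s_\be s_\al s_\be, & s_{\bar\al}s_{\bar\be}s_{\bar\al}&=s_{\bar\be}s_{\bar\al}s_{\bar\be} &&\text{for adjacent }\al,\be;\\
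s_\al s_{\bar\be}&=s_{\bar\be}s_\al &&&&\text{for all }\al,\be.
\end{aligned}
\end{equation}
The relations preserve length, so every expression of an element is reduced. Fock and Goncharov \cite{FG} assigned a quiver to each word in the generators, in such a way that the relations act by mutations. Abrikosov \cite{A} lifted this to quivers with potentials, for words closed up into a circle, using a class of potentials which he called \emph{primitive}. The purpose of this paper is to give a simpler proof of his result.

For a word $x$, let $n_\al$ be the total number of letters $s_\al$ and $s_{\bar\al}$ in it. Call $x$ \emph{admissible} if
\begin{gather}
n_\al\geq 2\ \text{ for every vertex }\al;\label{A1}\\
x\text{ contains }s_\al\text{ or }s_{\bar\be}\ \text{ for every ordered pair }(\al,\be)\text{ of adjacent vertices.}\label{A2}
\end{gather}
The words considered in \cite[\S4]{A} are subject to two restrictions. The first is $n_\al\geq3$, and the second implies \eqref{A2}. So all of them are admissible.

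Fix a field $\kk$. In Section~\ref{words} we recall the quiver $Q_x$ of an admissible word and its primitive potentials. An explicit formula \eqref{lambda} assigns to each primitive potential $W$ a point $\la(W)$ of the torus
\[
H^1(\Gamma,\kk^\times)\cong(\kk^\times)^{\operatorname{rk}H^1(\Gamma,\ZZ)}.
\]

\begin{theorem}\label{main}
Let $x$ be an admissible word.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\la\in H^1(\Gamma,\kk^\times)$ there is a primitive potential $W_{x,\la}$ on $Q_x$ with $\la(W_{x,\la})=\la$. It is unique up to right-equivalence.
\item Suppose there is no $\al$ for which $s_\al$ and $s_{\bar\al}$ each occur exactly once in $x$; this holds if all $n_\al\geq3$. Then the potentials $W_{x,\la}$ for distinct $\la$ are not right-equivalent.
\item Let $y$ be an admissible word obtained from $x$ by one of the relations \eqref{rels}. Then $(Q_y,W_{y,\la})$ is right-equivalent either to $(Q_x,W_{x,\la})$ or to its mutation at one vertex.
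\end{enumerate}
Consequently, if the expressions of $b\in\BB_\Gamma$ are admissible, then for each $\la$ they index a collection $(Q_x,W_{x,\la})$ of mutation-equivalent quivers with potentials. These collections form a family parametrized by the finite-dimensional torus $H^1(\Gamma,\kk^\times)$.
\end{theorem}

The final assertion is \cite[Theorem 1.1]{A}. Parts (a)--(c) contain the two more precise theorems of \cite[\S4]{A}, which are phrased there in terms of the second cohomology of a CW-complex; see Remark~\ref{CW}. Remark~\ref{compare} corrects a small point concerning $2$-cycles.

The statement, the primitive potentials, the sign in \eqref{lambda} and the rescaling argument for (a) all come from \cite{A}. Potentials of this kind go back to dimer models \cite{FHKVW} and to triangulated surfaces \cite{L}, and their behaviour under the two by two move of a bipartite graph is computed in \cite[\S5.4]{G}. Potentials for reduced words in Coxeter groups appear in \cite[\S6]{BIRS}. For words in the letters $s_\al$ that are not closed up, braid moves are treated by direct computation in \cite[\S6.1]{Co} and \cite{CCJ}. Categorical gluing results are proved in \cite{Ch,CC}.

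\medskip
The proof in \cite{A} works with the primitive potentials themselves. Their cycles extend arbitrarily far from the place where a relation is applied. Part (c) is therefore proved there in several cases, according to the neighbouring letters, and in each case the parameters are compared through a homotopy equivalence and an adjustment of signs. Part (b) rests on a list of eleven configurations of chords.

We use instead a non-reduced potential
\[
\sum r_t\,(L_t-c_tR_t)
\]
with one summand for each letter of $x$ and each edge of $\Gamma$. The scalars $c_t$ can be made equal to $1$ except at one letter, which we choose away from the move. Then the other letters and the parameters play no role, and (c) comes down to two short identities. For (b), we let the arrows commute. The part of the potential over an edge of $\Gamma$ becomes a bilinear form, and $\la$ is read off from its determinant.

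Some of the ingredients are familiar. Defining a quiver with potential as the reduced part of a more uniform one is the method of \cite{L}. Adjoining a reverse arrow for each relation is the construction of \cite[\S6]{K11}, and our model is patterned on the triangle product of quivers \cite{K13}. For words adapted to an orientation of a Dynkin diagram, a description by Calabi--Yau completions is used in \cite{CCJ}. What we add is the use of such a model for arbitrary cyclic words in both kinds of letters, and the determinant argument. The only results we assume are three basic theorems of \cite{DWZ}.

\medskip
The applications in \cite{A} follow as they do there. By \cite[\S8]{KS} and \cite{KY}, each collection defines one $3$-Calabi--Yau category up to equivalence. If $\Gamma$ is a Dynkin diagram, which is the case of double Bruhat cells modulo conjugation by the Cartan subgroup, the torus is a point. If $\Gamma=\widehat A_n$ with $n\geq2$, it is $\kk^\times$. Note also that if $b$ involves every generator, then all its expressions are admissible.

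Section~\ref{QP} collects the facts we need about quivers with potentials. Section~\ref{words} describes $Q_x$ and the non-reduced model. Section~\ref{proofs} proves Theorem~\ref{main}.

\section{Background on quivers with potentials.}\label{QP}

\subsection{Right-equivalence and reduction.}
Quivers are finite and have no loops, but they may have $2$-cycles. Paths are composed like maps. A \emph{potential} on $Q$ is a possibly infinite $\kk$-linear combination of cycles, each taken up to cyclic shift. A \emph{right-equivalence} is an isomorphism of completed path algebras which fixes the vertices and carries one potential to the other. It induces an isomorphism on $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the ideal generated by the arrows.

A quiver with potential (QP) is \emph{reduced} if its potential has no terms of length two. It is \emph{trivial} if it is right-equivalent to a QP with distinct arrows $a_1,b_1,\dots,a_l,b_l$, no other arrows, and potential $\sum a_ib_i$. The direct sum of two QPs with the same vertices is formed by taking the disjoint union of the arrows and adding the potentials.

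\begin{theorem}[{\cite[Theorem 4.6]{DWZ}}]\label{split}
Any QP $X$ is right-equivalent to the direct sum of a reduced QP $X_\red$ and a trivial QP. Both summands are unique up to right-equivalence.
\end{theorem}

We write $X\approx Y$ if $X_\red$ and $Y_\red$ are right-equivalent. All our reductions are made by the following standard rule, known in physics as integrating out massive fields.

\begin{lemma}\label{elim}
Let $r,a$ be arrows of $Q$ forming a $2$-cycle, and let
\[
W=c\,r(a-U)+V,\qquad c\in\kk^\times .
\]
Here $U$ is a combination of paths parallel to $a$ which contain neither $r$ nor $a$, and $V$ does not contain $r$. Then $(Q,W)\approx(Q\setminus\{r,a\},\,V|_{a=U})$.
\end{lemma}

\begin{proof}
The substitution $a\mapsto a+U$ turns $W$, up to cyclic shifts, into $c\,ra+Za+V|_{a=U}$ for some $Z$ not containing $r$. The substitution $r\mapsto c^{-1}(r-Z)$ then gives $ra+V|_{a=U}$. Both substitutions are invertible.
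\end{proof}

We call this step \emph{eliminating $(r,a)$}.

\subsection{Mutations.}
Let $X=(Q,W)$, and let $v$ be a vertex lying on no $2$-cycle. The \emph{premutation} $\widetilde\mu_vX$ is defined as follows. For each arrow $a$ leaving $v$ and each arrow $b$ entering $v$, add an arrow $[ab]$ parallel to $ab$. Replace each arrow $a$ incident to $v$ by an opposite arrow $a^*$. The new potential is
\[
[W]+\sum_{a,b}\,[ab]\,b^*a^*,
\]
where $[W]$ is obtained from $W$ by writing $[ab]$ for every passage $ab$ through $v$. The \emph{mutation} is $\mu_vX=(\widetilde\mu_vX)_\red$.

\begin{theorem}[{\cite[Theorems 5.2 and 5.7]{DWZ}}]\label{dwz}
The right-equivalence class of $\widetilde\mu_vX$ depends only on that of $X$. If $X$ is reduced, then $\mu_v\mu_vX$ is right-equivalent to $X$.
\end{theorem}

As $v$ lies on no $2$-cycle, the trivial summand of $X$ has no arrows at $v$, and premutation leaves this summand unchanged. Hence
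\begin{equation}\label{commute}
\mu_v(X_\red)\approx\widetilde\mu_vX.
\end{equation}
So there is no need to reduce $X$ completely before mutating it.

\section{Quivers with potentials attached to words.}\label{words}

Fix an orientation of $\Gamma$. Then $H^1(\Gamma,\kk^\times)$ is the group of tuples $(\la_e)$ of nonzero scalars, indexed by the edges $e\colon\al\to\be$, modulo the tuples of the form $(g_\be/g_\al)$.

\subsection{The quiver $Q_x$ and its primitive potentials.}
Write an admissible word $x=x_1\cdots x_n$ around a circle. For $t\in\ZZ/n$, the \emph{gap} $t$ is the space between $x_t$ and $x_{t+1}$. The letters $s_\al,s_{\bar\al}$ cut the circle into $n_\al$ arcs. These arcs are vertices of $Q_x$ and, in the terminology of \cite{A}, they form the \emph{perch} of $\al$. Let $\al_t$ denote the arc containing the gap $t$. Each letter $x_t$ gives a \emph{horizontal} arrow
\[
h_t\colon\al_t\to\al_{t-1}\quad\text{if }x_t=s_\al,\qquad\qquad
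h_t\colon\al_{t-1}\to\al_t\quad\text{if }x_t=s_{\bar\al}.
\]
By \eqref{A1}, it is not a loop.

Let $e\colon\al\to\be$ be an edge. Call $s_\al,s_{\bar\be}$ the \emph{left} letters for $e$, and $s_\be,s_{\bar\al}$ the \emph{right} letters. Both kinds occur, by \eqref{A2}. If all other letters are ignored, the cyclic word falls into $2m_e\geq2$ maximal \emph{runs}, alternately left and right. At each of the $2m_e$ places where one run is followed by the next, choose a gap $t$ between them and draw a \emph{diagonal} arrow
\[
\al_t\to\be_t\quad\text{if a left run begins,}\qquad\qquad
\be_t\to\al_t\quad\text{if a right run begins.}
\]
The arrows of $Q_x$ are the horizontal arrows and the diagonal arrows of all edges.

A left run lying between the gaps $i$ and $j$ determines a \emph{left cycle}
\[
\al_j\to\cdots\to\al_i\to\be_i\to\cdots\to\be_j\to\al_j ,
\]
made of the horizontal arrows of the run and the two diagonal arrows at its ends. A right run determines a \emph{right cycle} in the same way, with $\al$ and $\be$ exchanged. These are the $\al\bar\be$- and $\be\bar\al$-cycles of \cite{A}. Each diagonal arrow lies on exactly one left and one right cycle.

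\begin{definition}
A potential on $Q_x$ is \textbf{primitive} if it has the form $W=\sum_Fc_FF$, where $F$ ranges over the left and right cycles of all edges and every $c_F$ is nonzero. For such $W$ put
\begin{equation}\label{lambda}
\la_e(W)=(-1)^{m_e}\prod_{F\text{ right for }e}c_F\Big/\prod_{F\text{ left for }e}c_F ,
\end{equation}
and let $\la(W)\in H^1(\Gamma,\kk^\times)$ be the class of the tuple $(\la_e(W))$.
\end{definition}

All these cycles have length at least three, so $(Q_x,W)$ is reduced.

\begin{remark}\label{compare}
In the amalgamated quiver $Q(\widetilde x)$ of \cite{FG,A}, a letter $x_t=s_\al$ contributes $h_t$ and half-arrows $\al_{t-1}\to\be_t\to\al_t$ for each neighbour $\be$ of $\al$. A letter $s_{\bar\al}$ contributes the opposite arrows. The half-arrows cancel inside a run, and between two runs they add up to our diagonal arrow. So $Q(\widetilde x)$ is $Q_x$ with its $2$-cycles cancelled. The definition of primitive potentials in \cite{A} presupposes that all left and right cycles exist in $Q(\widetilde x)$. When they do and all $n_\al\geq3$, nothing has been cancelled, and our quivers and potentials are exactly those of \cite{A}.

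There is one exceptional situation. Even if all $n_\al\geq3$, two diagonal arrows can form a $2$-cycle, namely when their gaps separate all the letters $s_\al,s_{\bar\al}$ from all the letters $s_\be,s_{\bar\be}$. An example is $x=s_\al s_{\bar\al}s_\al s_\be s_{\bar\be}s_\be$. Here the $2$-cycle has to be kept. Indeed, for $y=s_\al s_\al s_{\bar\al}s_\be s_{\bar\be}s_\be$ the quiver $Q_y$ has no $2$-cycles, and by Theorem~\ref{main}(c) the corresponding mutation of any primitive potential on $Q_y$ has quiver $Q_x$.
\end{remark}

\subsection{A non-reduced model.}
The quiver $\widehat Q_x$ has the same vertices and horizontal arrows as $Q_x$. For each edge $e\colon\al\to\be$ and each $t\in\ZZ/n$ it has two more arrows, $q_t$ and $r_t$; we suppress $e$ in the notation. The first is $q_t\colon\al_t\to\be_t$. To define the second, consider the following pair of parallel paths:
\[
\renewcommand{\arraystretch}{1.25}
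\begin{array}{c|cc|cc|c}
x_t & s_\al & s_{\bar\be} & s_\be & s_{\bar\al} & \text{other}\\ \hline
L_t & q_{t-1}h_t & h_tq_{t-1} & q_{t-1} & q_{t-1} & q_{t-1}\\
R_t & q_t & q_t & h_tq_t & q_th_t & q_t
\end{array}
\]
The equation $L_t=R_t$ says that the arrows $q$ commute with the horizontal arrows. Let $r_t$ go from the common target of $L_t$ and $R_t$ to their common source. Given nonzero scalars $c_t$, which also depend on $e$, set
\begin{equation}\label{model}
\widehat W_x=\sum_e\ \sum_{t\in\ZZ/n}r_t\,(L_t-c_tR_t).
\end{equation}

\begin{proposition}\label{reduce}
We have $(\widehat Q_x,\widehat W_x)\approx(Q_x,W)$ for a primitive potential $W$ with $\la_e(W)=\prod_tc_t$ for every edge $e$.
\end{proposition}

\begin{proof}
We treat one edge $e\colon\al\to\be$ at a time. Arrange its monomials in the cyclic list
\[
r_1L_1,\ r_1R_1,\ r_2L_2,\ r_2R_2,\ \dots,\ r_nL_n,\ r_nR_n ,
\]
and call them alternately left and right. Each has two non-horizontal arrows, one shared with each of its neighbours in the list, and these arrows occur nowhere else in the potential. Formula \eqref{lambda} makes sense for any such list, with $m_e$ equal to half its length. For the initial list it gives $(-1)^n\prod_t(-c_t)=\prod_tc_t$.

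Suppose some monomial has no horizontal arrow, so that it is a $2$-cycle $ab$. By \eqref{A2}, at least two monomials do have horizontal arrows, so the list has at least four members. The terms containing $a$ or $b$ are thus $c\,ab+c'aU+c''Vb$, where the paths $U,V$ contain neither $a$ nor $b$. Eliminating $(a,b)$ replaces them by $-(c'c''/c)\,VU$. In other words, the two neighbours of $ab$ merge into one monomial. The result is a list of the same kind, shorter by two, with the same value of \eqref{lambda}.

Repeat this until every monomial has a horizontal arrow. The horizontal arrows of left letters stay in left monomials, those of right letters stay in right monomials, and their cyclic order along the list is kept. So the final monomials correspond to the runs.

It remains to identify the arrow that survives between two runs. In the initial list, only $2$-cycles stand between the monomial containing the arrow $h_t$ of the last letter of a run and the monomial containing the first horizontal arrow of the next run. So all the shared arrows in this stretch join the same two vertices as $q_t$, namely $\al_t$ and $\be_t$. The survivor is one of them. It is a $q$ if a left monomial follows it, and an $r$ if a right monomial follows it. Hence it is the diagonal arrow of $Q_x$, and the final monomials are the left and right cycles.
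\end{proof}

\section{Classification and mutation of primitive potentials.}\label{proofs}

\subsection{Right-equivalence classes.}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{lambda}, every tuple $(\la_e)$ occurs. Let $W,W'$ be primitive with $\la(W)=\la(W')$.

Multiply the horizontal arrow of one letter $s_\ga$ by $z$, or that of one letter $s_{\bar\ga}$ by $z^{-1}$. This multiplies $\la_e$ by $z$ for the edges entering $\ga$ and by $z^{-1}$ for the edges leaving $\ga$. So we may assume that $\la_e(W)=\la_e(W')$ for all $e$.

Let $F_1,\dots,F_{2m_e}$ be the cycles of $e$ in cyclic order. For $i=1,\dots,2m_e-1$ in turn, rescale the diagonal arrow between $F_i$ and $F_{i+1}$ so that $F_i$ gets the same coefficient in $W$ as in $W'$. These rescalings do not change $\la_e(W)$, so in the end the coefficients of $F_{2m_e}$ agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
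Let $\varphi$ be a right-equivalence taking a primitive potential $W$ to a primitive potential $W'$. Put $\la_e=\la_e(W)$ and $\la'_e=\la_e(W')$. The hypothesis says that no two horizontal arrows are parallel. So for each horizontal arrow $h$ we have $\varphi(h)\equiv\xi_hh \bmod\mathfrak m^2$ with $\xi_h\neq0$.

Regard the horizontal arrows as commuting variables. Let $P_\ga$ be the product of those coming from the letters $s_\ga$, and $N_\ga$ the product of those coming from the letters $s_{\bar\ga}$. Let $p_\ga$ and $\nu_\ga$ be the corresponding products of the $\xi_h$. Empty products are $1$. We shall show that for every edge $e\colon\al\to\be$
\begin{equation}\label{goal}
\la'_e=\la_e\,g_\be/g_\al,\qquad\text{where } g_\ga=p_\ga/\nu_\ga .
\end{equation}
This gives $\la(W')=\la(W)$.

\medskip
\noindent\emph{Step 1: the determinant.}
Let $T$ be the ring of commutative power series in the arrows having both ends on the perches of $\al$ and $\be$. Let $I\subset T$ be the ideal generated by the diagonal arrows, and let $S=T/I$. Send a path of positive length to its monomial in $T$ if it stays on the two perches, and to $0$ otherwise.

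Since $\varphi$ fixes the vertices, it maps a path which visits another perch to a combination of such paths. So it induces an endomorphism of $T$, taking the image of $W$ to the image of $W'$. A path from one of the two perches to the other uses a diagonal arrow in that direction. So this endomorphism preserves $I$, and modulo $I^2$ it sends a diagonal arrow to an $S$-linear combination of diagonal arrows of the same direction. All of this applies to $\varphi^{-1}$ too. Thus $\varphi$ induces an automorphism $\psi$ of $S$, and invertible $\psi$-semilinear maps on the two free summands of $I/I^2$ given by the two directions.

The image of $W$ in $T$ is a bilinear form over $S$ in the $m_e$ diagonal arrows of one direction and the $m_e$ diagonal arrows of the other. Let $M$ be its matrix, and let $M'$ be that of $W'$. Comparing terms modulo $I^3$, we get $M'=A\,\psi(M)\,B$ with $A,B\in GL_{m_e}(S)$.

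Number the diagonal arrows so that the left cycles contribute to the entries $(i,i)$ of $M$ and the right cycles to the entries $(i,i+1)$, where $i\in\ZZ/m_e$. Then
\[
\det M=\Big(\prod_{F\text{ left}}c_F\Big)P_\al N_\be+(-1)^{m_e-1}\Big(\prod_{F\text{ right}}c_F\Big)N_\al P_\be .
\]
This is a nonzero scalar multiple of $P_\al N_\be-\la_eN_\al P_\be$. Therefore, for some unit $u\in S$,
\begin{equation}\label{det}
\psi(P_\al)\psi(N_\be)-\la_e\,\psi(N_\al)\psi(P_\be)=u\cdot(P_\al N_\be-\la'_e\,N_\al P_\be).
\end{equation}

\medskip
\noindent\emph{Step 2: three coefficients of \eqref{det}.}
For $\ga\in\{\al,\be\}$, the series $\psi(P_\ga)$ and $\psi(N_\ga)$ involve only variables from the perch of $\ga$. Write
\[
\psi(P_\ga)=p_\ga P_\ga+a_\ga N_\ga+\cdots,\qquad \psi(N_\ga)=\nu_\ga N_\ga+b_\ga P_\ga+\cdots,
\]
where the dots stand for monomials other than $P_\ga$ and $N_\ga$. In each series, every term after the first has strictly larger degree than the first, and $\psi(1)=1$. So
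\[
a_\ga\neq0\ \Longrightarrow\ 0<\deg P_\ga<\deg N_\ga,\qquad
b_\ga\neq0\ \Longrightarrow\ 0<\deg N_\ga<\deg P_\ga .
\]

Suppose that $a_\al b_\be\neq0$ or $b_\al a_\be\neq0$. Then $P_\al$ and $P_\be$ are non-constant, and exactly one of $a_\al,a_\be$ is nonzero. The monomial $N_\al N_\be$ then has coefficient $a_\al\nu_\be-\la_e\nu_\al a_\be\neq0$ on the left of \eqref{det} and coefficient $0$ on the right, which is impossible. Hence $a_\al b_\be=b_\al a_\be=0$.

The monomials $P_\al N_\be$ and $N_\al P_\be$ are coprime, and they are non-constant by \eqref{A2}. So neither divides the other, and their coefficients in \eqref{det} give
\[
p_\al\nu_\be=u(0),\qquad \la_e\,\nu_\al p_\be=\la'_e\,u(0).
\]
This proves \eqref{goal}.
\end{proof}

\begin{remark}\label{CW}
The CW-complex $\mathcal C(\widetilde x)$ of \cite{A} is obtained from the quiver by attaching a $2$-cell along each left and each right cycle. The cells of an edge form an annulus bounded by two perches. Hence $\mathcal C(\widetilde x)\cong\Gamma\times S^1$ for every $x$, and $H^2(\mathcal C(\widetilde x),\kk^\times)\cong H^1(\Gamma,\kk^\times)$. Left and right cells are oppositely oriented in the annulus, so the class of the cochain $(c_F)$ is given by the quotients in \eqref{lambda}. The signs $(-1)^{m_e}$ turn it into the twisted class of \cite{A}. Thus (a) and (b) identify the primitive potentials modulo right-equivalence with $H^2(\mathcal C(\widetilde x),\kk^\times)$, and (c) says that the mutations in question preserve primitivity and the twisted class.
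\end{remark}

\subsection{Braid relations as mutations.}

\begin{proof}[Proof of Theorem \ref{main}(c)]
First let the relation exchange two commuting letters from different perches. There is no edge for which one of them is left and the other right. So the exchange does not affect the arrows, the cycles or formula \eqref{lambda}, and the QPs of $x$ and $y$ coincide.

For the other relations, rotate both words so that the fragment being changed starts at position $1$. Choose a tuple $(\la_e)$ representing $\la$. By (a) and Proposition~\ref{reduce}, we may replace the two QPs by their models \eqref{model}, with $c_n=\la_e$ and all other $c_t=1$. If $\Gamma$ has an edge then $n\geq4$, so position $n$ lies outside the fragment. The terms indexed by positions outside the fragment are then the same for $x$ and $y$.

In each word exactly one vertex is an arc lying inside the fragment. We call it $v$. The other vertices of the two quivers are identified in the evident way. We put primes on the arrows of $\widehat Q_y$ that belong to the fragment. In view of \eqref{commute}, it is enough to find
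\[
X\approx(\widehat Q_x,\widehat W_x),\qquad Y\approx(\widehat Q_y,\widehat W_y)
\]
such that $X$ has no $2$-cycle through $v$ and $\widetilde\mu_vX\approx Y$. By Theorem~\ref{dwz}, we are free to exchange $x$ and $y$.

\medskip
\noindent\emph{The relation $s_\al s_{\bar\al}\to s_{\bar\al}s_\al$.}
Only the edges at $\al$ are affected. Eliminate $(r_1,q_1)$ in the model of $x$ for each edge leaving $\al$, and $(r'_1,q'_1)$ in the model of $y$ for each edge entering $\al$. This gives $X$ and $Y$, in which the fragment contributes the following terms:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & \text{edge leaving }\al & \text{edge entering }\al\\ \hline
X & r_2(q_0h_1-q_2h_2) & r_1(q_0-h_1q_1)+r_2(h_2q_1-q_2)\\
Y & r'_1(q_0-q'_1h'_1)+r'_2(q'_1h'_2-q_2) & r'_2(h'_1q_0-h'_2q_2)
\end{array}
\]
In $X$, the arrows leaving $v$ are $h_1$ and $h_2$. For each edge at $\al$, one arrow enters $v$ from the neighbouring perch: $r_2$ in the first column and $q_1$ in the second. So no $2$-cycle passes through $v$.

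Premutate at $v$, and put $h'_1=-h_1^*$ and $h'_2=h_2^*$. An edge leaving $\al$ contributes
\[
[h_1r_2]\,(q_0+r_2^*h_1^*)+[h_2r_2]\,(r_2^*h_2^*-q_2).
\]
This is its term in $Y$, with $q'_1=r_2^*$ and $r'_i=[h_ir_2]$. An edge entering $\al$ contributes
\[
r_1\big(q_0-[h_1q_1]\big)+r_2\big([h_2q_1]-q_2\big)+q_1^*\big(h_1^*[h_1q_1]+h_2^*[h_2q_1]\big).
\]
Eliminating $(r_1,[h_1q_1])$ and $(r_2,[h_2q_1])$ leaves $q_1^*(h_1^*q_0+h_2^*q_2)$. This is its term in $Y$, with $r'_2=-q_1^*$. Hence $\widetilde\mu_vX\approx Y$.

\medskip
\noindent\emph{The relation $s_\al s_\be s_\al\to s_\be s_\al s_\be$.}
After exchanging $x$ and $y$ if necessary, the edge between $\al$ and $\be$ is oriented as $e\colon\al\to\be$. Let $H_\ga$ be the product of the horizontal arrows of the fragment on the perch of $\ga$. Thus $H_\ga=1$ for $\ga\neq\al,\be$, and
\[
(H_\al,H_\be)=(h_1h_3,\,h_2)\ \text{ for }x,\qquad (H_\al,H_\be)=(h'_2,\,h'_1h'_3)\ \text{ for }y.
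\]

An edge $\ga\to\delta$ other than $e$ has at most one end in $\{\al,\be\}$. If $\delta\notin\{\al,\be\}$, then $R_t=q_t$ throughout the fragment, and we eliminate $(r_1,q_1)$ and $(r_2,q_2)$. Otherwise $L_t=q_{t-1}$ throughout, and we eliminate $(r_3,q_2)$ and $(r_2,q_1)$. Either way the three terms collapse to one term $r(q_0H_\ga-H_\delta q_3)$. We do the same for $y$. Let $V(H_\al,H_\be)$ be the sum of these collapsed terms and of all terms outside the fragment. It is the same expression for both words.

For the edge $e$ itself, eliminate $(r_1,q_1)$ for $x$ and $(r'_3,q'_2)$ for $y$. We obtain QPs $X$ and $Y$ with potentials
\begin{align*}
W_X&=r_2(q_0h_1-h_2q_2)+r_3(q_2h_3-q_3)+V(h_1h_3,\,h_2),\\
W_Y&=r'_1(q_0-h'_1q'_1)+r'_2(q'_1h'_2-h'_3q_3)+V(h'_2,\,h'_1h'_3).
\end{align*}
The relations in parentheses express the commutativity of the diagrams
\[
\begin{tikzcd}
\al_0 \arrow[d,"q_0"'] & v \arrow[l,"h_1"'] \arrow[dr,"q_2"'] & \al_3 \arrow[l,"h_3"'] \arrow[d,"q_3"]\\
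\be_0 & & \be_3 \arrow[ll,"h_2"]
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
\al_0 \arrow[d,"q_0"'] \arrow[dr,"q'_1"] & & \al_3 \arrow[ll,"h'_2"'] \arrow[d,"q_3"]\\
\be_0 & v \arrow[l,"h'_1"] & \be_3 \arrow[l,"h'_3"]
\end{tikzcd}
\]
In $X$, the arrows $h_1,q_2$ go from $v$ to $\al_0,\be_3$, the arrows $h_3,r_2$ come to $v$ from $\al_3,\be_0$, and no other arrow meets $v$. These four vertices are distinct, because $h_2$ and $h'_2$ are not loops. So no $2$-cycle passes through $v$. The potential of $\widetilde\mu_vX$ is
\begin{multline*}
[h_1r_2]\,(q_0+r_2^*h_1^*)-[q_2r_2]\,(h_2-r_2^*q_2^*)+r_3\big([q_2h_3]-q_3\big)\\
+h_3^*\big(h_1^*[h_1h_3]+q_2^*[q_2h_3]\big)+V\big([h_1h_3],\,h_2\big).
\end{multline*}
Eliminating $([q_2r_2],h_2)$ and $(r_3,[q_2h_3])$ leaves
\[
[h_1r_2]\,(q_0+r_2^*h_1^*)+h_3^*\big(h_1^*[h_1h_3]+q_2^*q_3\big)+V\big([h_1h_3],\,r_2^*q_2^*\big).
\]
This is $W_Y$, with
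\[
h'_1=r_2^*,\quad h'_2=[h_1h_3],\quad h'_3=q_2^*,\quad q'_1=-h_1^*,\quad r'_1=[h_1r_2],\quad r'_2=-h_3^* .
\]
Hence $\widetilde\mu_vX\approx Y$.

\medskip
\noindent\emph{The relation $s_{\bar\al}s_{\bar\be}s_{\bar\al}\to s_{\bar\be}s_{\bar\al}s_{\bar\be}$.}
Read both words backwards and exchange $s_\ga$ with $s_{\bar\ga}$ for all $\ga$. This preserves the quivers $Q_x,Q_y$ and swaps left cycles with right cycles, so it replaces $\la$ by $\la^{-1}$ for both words. The claim thus follows from the previous case.
\end{proof}

Any two expressions of $b\in\BB_\Gamma$ are connected by a chain of relations \eqref{rels}. So (c) gives the final assertion of Theorem~\ref{main}, and the proof is complete.

\end{document}
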